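\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Avg}{\mathop{\mathbb{E}}}
\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator*{\UClim}{UC-lim}
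\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tow}{tow}

\title{A characterization of Khintchine-type double recurrence in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi, \psi$ be endomorphisms of a countable abelian group $\Gamma$. We determine exactly when it is true that, for every ergodic $\Gamma$-system, every measurable set $A$ and every $\eps>0$, the inequality
\[
\mu\left(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A\right)>\mu(A)^3-\eps
\]
holds for a syndetic set of $g$. This happens if and only if one of the maps $\varphi$, $\psi$, $\psi-\varphi$ has an image of finite index, or two of them have kernels whose sum has finite index. The result removes the auxiliary hypotheses from a theorem of Ackelsberg, supplies the converse, and answers three questions of Ackelsberg, Bergelson and Shalom.

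Under the condition on images, we bound the density of the set of such $g$ from below by the reciprocal of a tower of height $O(\log(1/\eps))$. This order is optimal. We also prove Ackelsberg's two conjectures on popular differences, for finite abelian groups and for $\Z^d$, with bounds of the same shape.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles the classification problem for three-point configurations with large intersections, which was studied in \cite{abb, abs, ack}.

\subsection{Background and motivation}

Khintchine \cite{kh} proved that in a measure-preserving system one has $\mu(A\cap T^{-n}A)>\mu(A)^2-\eps$ for a set of $n$ with bounded gaps. Bergelson, Host and Kra \cite{bhk} showed that in ergodic systems the corresponding statement is true for progressions of length three and four and false for longer ones. Green \cite{green} obtained a finitary counterpart for length three, and Bergelson, Tao and Ziegler \cite{btz} treated actions of $\F_p^\infty$.

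Throughout, $\Gamma$ is a countable discrete abelian group, possibly finite. A \emph{$\Gamma$-system} $(X,\mX,\mu,(T_g)_{g\in\Gamma})$ is a measure-preserving action on a standard probability space. A subset of $\Gamma$ is \emph{syndetic} if $\Gamma$ is a finite union of its translates. Given $\varphi,\psi\in\End(\Gamma)$ and $A\in\mX$, put
\[
c_A(g)=\mu\left(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A\right),
\qquad
R_\eps(A)=\left\{g\in\Gamma : c_A(g)>\mu(A)^3-\eps\right\}.
\]

\begin{defn}[\cite{abb, abs}]
The pair $\{\varphi,\psi\}$ has the \emph{large intersections property} if $R_\eps(A)$ is syndetic for all ergodic $\Gamma$-systems, all $A\in\mX$ and all $\eps>0$.
\end{defn}

Ackelsberg, Bergelson and Best \cite[Theorem 1.10]{abb} established this property when $\varphi(\Gamma)$, $\psi(\Gamma)$ and $(\psi-\varphi)(\Gamma)$ all have finite index. Ackelsberg, Bergelson and Shalom \cite[Theorems 1.11 and 1.13]{abs} showed that two finite indices are enough, and that one is enough if $\varphi$ and $\psi$ are multiplications by integers. They also classified the pairs with the property for $\Gamma=\Z^2$, and they posed the following problems.

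\begin{quest}[\cite{abs}, Questions 1.12, 1.18 and 1.15] \label{quest: abs} ~
\begin{enumerate}[(1)]
\item Is a single finite index among $\varphi(\Gamma)$, $\psi(\Gamma)$, $(\psi-\varphi)(\Gamma)$ always sufficient?
\item For coprime $a,b\in\N$, does $\{q\mapsto q^a, q\mapsto q^b\}$ have the large intersections property in $(\Q_{>0},\cdot)$?
\item In the same group, \cite[Theorem 1.14]{abs} rules out the lower bound $\mu(A)^l$ when $a$ and $b$ share a prime factor that is large in terms of $l$. Does any common factor suffice?
\end{enumerate}
\end{quest}

The strongest earlier result on (1) that we know of is due to Ackelsberg.

\begin{thm}[\cite{ack}, Theorem 1.16] \label{thm: ack}
Let $\varphi=\varphi'\circ\eta$ and $\psi=\psi'\circ\eta$ with $\varphi',\psi',\eta\in\End(\Gamma)$. Assume that $\eta(\Gamma)$ and $(\psi'-\varphi')(\Gamma)$ have finite index, and that $\theta_1\circ\varphi'+\theta_2\circ\psi'$ is injective for some $\theta_1,\theta_2\in\End(\Gamma)$. Then $\{\varphi,\psi\}$ has the large intersections property.
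\end{thm}

These hypotheses imply that $(\psi-\varphi)(\Gamma)$ has finite index. Some hypothesis is needed, since Chu \cite{chu} showed that the property fails for corners in $\Z^2$.

\subsection{Main results}

It is convenient to name the three sides of the configuration. Let
\[
\delta_0=\psi-\varphi,\qquad \delta_1=\psi,\qquad \delta_2=\varphi,\qquad
H_i=\delta_i(\Gamma),\qquad K_i=\ker\delta_i,\qquad H=\varphi(\Gamma)+\psi(\Gamma).
\]
Call a subset of $\Gamma$ \emph{negligible} if it is covered by finitely many cosets of subgroups of infinite index. A negligible set is never syndetic.

\begin{thm} \label{thm: main}
Let $\Gamma$ be a countable abelian group and $\varphi,\psi\in\End(\Gamma)$. Then $\{\varphi,\psi\}$ has the large intersections property if and only if at least one of the following holds:
\begin{enumerate}
\item[\textup{(I)}] one of the images $H_0$, $H_1$, $H_2$ has finite index in $\Gamma$;
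\item[\textup{(K)}] one of the sums of kernels $K_0+K_1$, $K_0+K_2$, $K_1+K_2$ has finite index in $\Gamma$.
\end{enumerate}
If neither holds, then there are a weakly mixing $\Gamma$-system and a set $A$ with $0<\mu(A)<1$ such that $c_A(g)\le\mu(A)^{3.001}$ for all $g$ outside a negligible set.
\end{thm}

In particular, Question \ref{quest: abs}(1) has a positive answer. For $\Gamma=\Z^d$, the theorem says that a pair of integer matrices $M_1,M_2$ has the property exactly when one of $M_1$, $M_2$, $M_2-M_1$ is nonsingular or the null spaces of two of them span $\Q^d$. The main new content of Theorem \ref{thm: main} is the sufficiency of (I) and the converse. The sufficiency of (K) comes from the Fubini argument used for $\Z^2$ in \cite[Section 7]{abs}. Condition (K) describes precisely when ergodicity is unnecessary.

\begin{thm} \label{thm: nonergodic}
The set $R_\eps(A)$ is syndetic for all $\Gamma$-systems, ergodic or not, all $A\in\mX$ and all $\eps>0$ if and only if \textup{(K)} holds.
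\end{thm}

Under (I), we prove a bound that does not depend on the group or the system. Write $\tow(0,x)=x$ and $\tow(h+1,x)=2^{\tow(h,x)}$. Heights that are not integers are rounded up. The letter $C$ denotes absolute constants.

\begin{thm} \label{thm: quantitative}
Suppose that one of $H_0,H_1,H_2$ has index at most $m$ in $\Gamma$, and let $0<\eps<1/2$. For every ergodic $\Gamma$-system, every $A\in\mX$ and every F{\o}lner sequence $(\Phi_N)$ in $\Gamma$,
\[
\liminf_{N\to\infty}\frac{|R_\eps(A)\cap\Phi_N|}{|\Phi_N|}\ge\frac{1}{\tow(C\log(1/\eps),m)}.
\]
\end{thm}

The height is optimal up to the value of $C$. Indeed, Fox and Pham \cite{fp} constructed sets $A\subseteq\F_3^n$, with $n$ a tower of height proportional to $\log(1/\eps)$, for which $R_\eps(A)$ contains no nonzero element when $\varphi(g)=g$ and $\psi(g)=2g$.

When $H$ has finite index and (I) fails, the correct exponent is $4$.

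\begin{thm} \label{thm: four}
Suppose that $m=[\Gamma:H]$ is finite and that \textup{(I)} fails.
\begin{enumerate}[(1)]
\item For every ergodic $\Gamma$-system, $A\in\mX$ and $\eps>0$, the set $\{g : c_A(g)>\mu(A)^4/m-\eps\}$ is syndetic.
\item For every $l<4$, there are weakly mixing $\Gamma$-systems and sets $A$ of arbitrarily small positive measure such that $c_A(g)\le\mu(A)^l$ outside a negligible set.
\end{enumerate}
\end{thm}

Part (1) is a quick consequence of a theorem of Chu and Zorin-Kranich \cite{czk}. Part (2) extends the result of Donoso and Sun \cite{ds} on corners. For the multiplicative rationals, we obtain a trichotomy.

\begin{cor} \label{cor: rationals}
Let $\Gamma=(\Q_{>0},\cdot)$, $\varphi(q)=q^a$ and $\psi(q)=q^b$, where $a,b$ are distinct nonzero integers.
\begin{enumerate}[(1)]
\item The large intersections property holds if and only if $1\in\{|a|,|b|,|b-a|\}$.
\item If $\gcd(a,b)=1$ and $1\notin\{|a|,|b|,|b-a|\}$, then both parts of Theorem \ref{thm: four} hold with $m=1$.
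\item If $\gcd(a,b)>1$, then for every $l\in\N$ there are a weakly mixing system and a set $A$ with $0<\mu(A)<1$ such that $c_A(q)\le\mu(A)^l$ for all $q\ne1$.
\end{enumerate}
\end{cor}

Thus the answer to Question \ref{quest: abs}(2) is negative, for instance for $\{q^2,q^5\}$, and the answer to Question \ref{quest: abs}(3) is positive.

\subsection{Combinatorial consequences and questions}

The uniformity of our estimates lets us apply them directly to finite groups.

\begin{thm} \label{thm: finitary}
Let $0<\eps<1/2$.
\begin{enumerate}[(1)]
\item Let $G$ be a finite abelian group, and let $\varphi,\psi\in\End(G)$ satisfy $[G:(\psi-\varphi)(G)]\le m$. If $A\subseteq G$ and $|A|=\alpha|G|$, then at least $|G|/\tow(C\log(1/\eps),m)$ elements $y\in G$ satisfy
\[
\left|\{x\in G : x,\ x+\varphi(y),\ x+\psi(y)\in A\}\right|>(\alpha^3-\eps)|G|.
\]
\item Let $M_1,M_2$ be $d\times d$ integer matrices with $\det(M_2-M_1)\ne0$. There is $Q_0=Q_0(M_1,M_2)$ such that, if $A\subseteq\{1,\dots,N\}^d$ and $|A|=\alpha N^d$, then at least $N^d/\tow(C\log(1/\eps),Q_0)$ vectors $y\in(-N/2,N/2]^d\cap\Z^d$ satisfy
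\[
\left|\{x\in\Z^d : x,\ x+M_1y,\ x+M_2y\in A\}\right|>(\alpha^3-\eps)N^d.
\]
\end{enumerate}
\end{thm}

This proves Conjectures 1.21 and 1.22 of \cite{ack}, which ask for one nonzero $y$ when $|G|$ or $N$ is large. The case in which all three maps are invertible (nonsingular in (2)) is due to Berger, Sah, Sawhney and Tidor \cite{bsst}; see also \cite{kovac}. For three-term progressions in intervals and in groups of odd order, the height $O(\log(1/\eps))$ is due to Fox, Pham and Zhao \cite{fpz}. Their lower bound for intervals shows that this order cannot be improved in (2).

We do not determine the best exponent in every case where the large intersections property fails.

\begin{quest}
Suppose that $[\Gamma:H]=\infty$ and that (K) fails. For which $l$ is $\{g : c_A(g)>\mu(A)^l-\eps\}$ always syndetic?
\end{quest}

\subsection{Outline of the paper}

Section \ref{sec: prelim} contains preliminaries. In Section \ref{sec: control}, we show that under (I) the double averages are controlled by eigenfunctions of the two subactions $(T_{\varphi(g)})$ and $(T_{\psi(g)})$. These need not be eigenfunctions of the full action. Working with them avoids the Conze--Lesigne factors, extensions and Mackey groups of \cite{abs, ack}. Section \ref{sec: martingale} proves a martingale inequality that locates a good scale among $O(\log(1/\eps))$ candidates. The two are combined in Section \ref{sec: weighted} to give Theorems \ref{thm: quantitative} and \ref{thm: finitary}. Section \ref{sec: examples} constructs the counterexamples, and Section \ref{sec: proof} completes the remaining proofs.

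\section{Preliminaries} \label{sec: prelim}

We write $T_gf=f\circ T_g$, $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. Set $\pi_0=0$, $\pi_1=\varphi$ and $\pi_2=\psi$, so that $\delta_i=\pm(\pi_j-\pi_k)$ whenever $\{i,j,k\}=\{0,1,2\}$. Note that $H=H_i+H_j$ for $i\ne j$. For bounded $f$, let
\[
c_f(g)=\int_X T_{\pi_0(g)}f\cdot T_{\pi_1(g)}f\cdot T_{\pi_2(g)}f\,d\mu.
\]
This is unchanged if we permute the $\pi_i$ or subtract one of them from all three. Hence the indices $0,1,2$ may be relabeled freely.

\subsection{Uniform Ces\`aro limits and syndetic sets}

A sequence $(\Phi_N)$ of nonempty finite subsets of $\Gamma$ is a \emph{F{\o}lner sequence} if $|(\Phi_N+g)\triangle\Phi_N|/|\Phi_N|\to0$ for each $g$. We write $\Avg_{g\in F}$ for the average over a finite set $F$. The notation $\UClim_g v_g=v$ means that $\Avg_{g\in\Phi_N}v_g\to v$ for every F{\o}lner sequence.

The complement of a non-syndetic set contains a translate of each finite set. It follows that a set is syndetic if and only if it has positive lower density along every F{\o}lner sequence. A subgroup of infinite index has infinitely many disjoint translates, so negligible sets have density zero along every F{\o}lner sequence.

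For a subgroup $\Gamma'\le\Gamma$, let $\mI_{\Gamma'}$ be the $\sigma$-algebra of $\Gamma'$-invariant sets.

\begin{lem} \label{lem: atoms}
If the system is ergodic and $[\Gamma:\Gamma']\le m$, then $\mI_{\Gamma'}$ is generated by a partition of $X$ into at most $m$ sets, each of measure at least $1/m$.
\end{lem}
\begin{proof}
A set in $\mI_{\Gamma'}$ of positive measure has at most $m$ translates. Their union has full measure, so the set has measure at least $1/m$.
\end{proof}

\subsection{Eigenfunctions}

For $\theta\in\End(\Gamma)$ and a character $\chi\in\hat\Gamma$, let $\Pi^\theta_\chi$ be the orthogonal projection of $L^2(\mu)$ onto $\{F : T_{\theta(g)}F=\chi(g)F \text{ for all } g\}$. These projections are mutually orthogonal, and $\Pi_\chi^\theta F=\UClim_g\chi(g)T_{-\theta(g)}F$ by the mean ergodic theorem. Define
\[
[F]_\theta=\sup_{\chi\in\hat\Gamma}\|\Pi^\theta_\chi F\|_2.
\]
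The spectral theorem and Wiener's lemma give
\begin{equation} \label{eq: wiener}
\UClim_{h}\left|\langle T_{\theta(h)}F,F'\rangle\right|^2=\sum_\chi\left|\langle\Pi^\theta_\chi F,F'\rangle\right|^2\le[F]_\theta^2\,\|F'\|_2^2.
\end{equation}

\subsection{Weights}

\begin{defn}
A \emph{weight} is a function $\beta:\Gamma\to[0,\infty)$ that is a finite sum $\beta=\sum_\chi\hat\beta(\chi)\chi$ with all $\hat\beta(\chi)\ge0$ and $\hat\beta(1)=1$. We put $\|\beta\|=\sum_\chi\hat\beta(\chi)=\beta(0)=\sup\beta$.
\end{defn}

Since a weight is real and nonnegative, $\hat\beta(\chi)=\hat\beta(\overline\chi)=\UClim_g\beta(g)\chi(g)\in[0,1]$. The convolution $(\beta*\beta')(g)=\UClim_h\beta(h)\beta'(g-h)$ of two weights is a weight with coefficients $\hat\beta(\chi)\hat{\beta'}(\chi)$. In particular $\|\beta*\beta'\|\le\|\beta\|$. The operator
\begin{equation} \label{eq: P}
P^\theta_\beta F=\UClim_g\beta(g)T_{-\theta(g)}F=\sum_\chi\hat\beta(\chi)\Pi^\theta_\chi F
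\end{equation}
preserves the class of $[0,1]$-valued functions, and $P^\theta_\beta P^\theta_{\beta'}=P^\theta_{\beta*\beta'}$. We use products of Fej\'er kernels.

\begin{lem} \label{lem: fejer}
For every finite $S\subseteq\hat\Gamma$ and $M\in\N$, there is a weight $\beta$ with $\|\beta\|\le M^{|S|}$ and $\hat\beta(\chi)\ge1-2/M$ for all $\chi\in S$.
\end{lem}
\begin{proof}
For a trigonometric polynomial $D$, let $\|D\|_2^2=\UClim|D|^2$, which is the sum of the squared moduli of its coefficients. Take $D=\prod_{\chi\in S}(1+\chi+\dots+\chi^{M-1})$ and $\beta=|D|^2/\|D\|_2^2$. The coefficients of $D$ are nonnegative integers with sum $M^{|S|}$. Hence $\beta$ is a weight, $\|D\|_2^2\ge M^{|S|}$, and $\beta(0)\le M^{|S|}$.

Given $\chi\in S$, write $D=(1+\dots+\chi^{M-1})D'$, where $D'$ is the product of the other factors. Its coefficients are nonnegative, so $\|D\|_2^2\ge M\|D'\|_2^2$. Finally,
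\[
2\big(1-\hat\beta(\chi)\big)\|D\|_2^2=\|(1-\chi)D\|_2^2=\|(1-\chi^M)D'\|_2^2\le4\|D'\|_2^2. \qedhere
\]
\end{proof}

\subsection{Co-induced systems}

The next construction is standard.

\begin{lem} \label{lem: coinduction}
Let $\Gamma'\le\Gamma$ have infinite index, and let $(Y,\nu,(S_h)_{h\in\Gamma'})$ be any $\Gamma'$-system. There are a weakly mixing $\Gamma$-system $X$ and a measure-preserving map $\rho:X\to Y$ with $\rho\circ T_h=S_h\circ\rho$ for all $h\in\Gamma'$.
\end{lem}
\begin{proof}
Let $X$ consist of the maps $x:\Gamma\to Y$ with $x(t+h)=S_hx(t)$ for $t\in\Gamma$ and $h\in\Gamma'$. Put $(T_gx)(t)=x(t+g)$ and $\rho(x)=x(0)$. Restriction to a set of coset representatives identifies $X$ with $Y^{\Gamma/\Gamma'}$, and we let $\mu$ be the product measure. Since each $S_h$ preserves $\nu$, this measure does not depend on the representatives, so it is $\Gamma$-invariant. If $F$ and $F'$ depend on finitely many coordinates, then $F$ and $T_gF'$ are independent for $g$ outside finitely many cosets of $\Gamma'$. This exceptional set has density zero, which gives weak mixing.
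\end{proof}

When the action on $Y$ is trivial, $X$ is the shift on $Y^{\Gamma/\Gamma'}$.

\subsection{Three known results}

\begin{lem}[\cite{chu}, Lemma 1.6] \label{lem: chu}
If $f\ge0$ is bounded and $\mathcal A,\mathcal B$ are sub-$\sigma$-algebras, then
\[
\int f\cdot\mathbb E[f\mid\mathcal A]\cdot\mathbb E[f\mid\mathcal B]\,d\mu\ge\left(\int f\,d\mu\right)^3.
\]
\end{lem}

\begin{thm}[\cite{czk}, Theorem 0.1] \label{thm: czk}
Let $T_1,T_2$ be commuting measure-preserving actions of a countable amenable group that together act ergodically. For every measurable $A$ and $\eps>0$, the set of $g$ with $\mu(A\cap T_1^gA\cap T_1^gT_2^gA)>\mu(A)^4-\eps$ is syndetic.
\end{thm}

\begin{thm}[Behrend \cite{behrend}; see \cite{ruzsa} for general coefficients] \label{thm: behrend}
Fix distinct nonzero integers $a,b$. There are sets $B\subseteq\{1,\dots,n\}$ with $|B|=n^{1-o(1)}$ in which every solution of $(b-a)u_0-bu_1+au_2=0$ has $u_0=u_1=u_2$.
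\end{thm}

\section{Control by eigenfunctions} \label{sec: control}

The differencing step below is the one used in \cite{abs, ack}. We follow it with a direct application of \eqref{eq: wiener}.

\begin{prop} \label{prop: control}
Suppose that $\mI_{H_0}$ is generated by a partition of $X$ into at most $m$ sets. Let $f_0,f_1,f_2:X\to[-1,1]$ be measurable, and let $\nu$ be a weight. For every F{\o}lner sequence $(\Phi_N)$,
\[
\limsup_{N\to\infty}\left|\Avg_{g\in\Phi_N}\nu(g)\int f_0\cdot T_{\varphi(g)}f_1\cdot T_{\psi(g)}f_2\,d\mu\right|\le\|\nu\|\,m^{1/4}\min\left\{[f_1]_\varphi,[f_2]_\psi\right\}^{1/2}.
\]
\end{prop}
\begin{proof}
Fix $\chi\in\hat\Gamma$ and let $u_g=\chi(g)\,T_{\varphi(g)}f_1\cdot T_{\psi(g)}f_2$. By symmetry and by expanding $\nu$ into characters, it is enough to show that
\begin{equation} \label{eq: vdc goal}
\limsup_{N\to\infty}\Big\|\Avg_{g\in\Phi_N}u_g\Big\|_2^2\le\sqrt m\,[f_1]_\varphi.
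\end{equation}
Let $X_1,\dots,X_r$ be the atoms of $\mI_{H_0}$, where $r\le m$. We have
\[
\langle u_{g+h},u_g\rangle=\chi(h)\int\left(f_1\cdot T_{\varphi(h)}f_1\right)\cdot T_{(\psi-\varphi)(g)}\left(f_2\cdot T_{\psi(h)}f_2\right)d\mu.
\]
The mean ergodic theorem therefore gives
\[
\xi_h:=\UClim_g\langle u_{g+h},u_g\rangle=\chi(h)\sum_{j=1}^r\frac{1}{\mu(X_j)}\int_{X_j}f_1\cdot T_{\varphi(h)}f_1\,d\mu\int_{X_j}f_2\cdot T_{\psi(h)}f_2\,d\mu.
\]
Thus $|\xi_h|\le\sum_j|\langle T_{\varphi(h)}f_1,\ind_{X_j}f_1\rangle|$. By \eqref{eq: wiener} and the Cauchy--Schwarz inequality, every F{\o}lner sequence $(\Psi_M)$ satisfies
\begin{equation} \label{eq: xi}
\limsup_{M\to\infty}\Avg_{h\in\Psi_M}|\xi_h|\le[f_1]_\varphi\sum_{j=1}^r\mu(X_j)^{1/2}\le\sqrt m\,[f_1]_\varphi.
\end{equation}
For any nonempty finite $F\subseteq\Gamma$, the F{\o}lner property and convexity bound the left side of \eqref{eq: vdc goal} by
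\[
\limsup_{N\to\infty}\Avg_{g\in\Phi_N}\Big\|\Avg_{h\in F}u_{g+h}\Big\|_2^2=\Avg_{h,h'\in F}\xi_{h-h'}\le\max_{h'\in F}\Avg_{h\in F-h'}|\xi_h|.
\]
Let $F$ run through a F{\o}lner sequence. The maximizing translates $F-h'$ again form a F{\o}lner sequence, so \eqref{eq: xi} yields \eqref{eq: vdc goal}.
\end{proof}

\section{A martingale inequality} \label{sec: martingale}

For three-term progressions, Fox and Pham \cite{fp} and Fox, Pham and Zhao \cite{fpz} reach the height $O(\log(1/\eps))$ by showing that the excess of the mean cube density grows geometrically from scale to scale. We follow that strategy, but we need a different potential, because our function is smoothed along two unrelated subgroups. We build it from products of Hellinger affinities, as in Kakutani's theorem on product measures \cite{kakutani}. The use of H\"older's inequality is modeled on Lemma \ref{lem: chu}. This section requires no hypothesis on the system or on $\varphi,\psi$.

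\begin{prop} \label{prop: martingale}
Let $f:X\to[0,1]$ have integral $\alpha$. Let $b_1,\dots,b_{n+1}$ be finitely supported probability measures on $\Gamma$. Let $y_k,y_k'$ $(1\le k\le n+1)$ be independent random elements, with $y_k$ and $y'_k$ of law $b_k$. Put
\[
z_k=y_k+\dots+y_{n+1},\qquad p_k=\Ex\,T_{-\varphi(z_k)}f,\qquad q_k=\Ex\,T_{-\psi(z_k)}f,
\]
and, for $1\le k\le n$,
\[
\Lambda_k=\Ex\int f\cdot T_{\varphi(z_k-y'_k)}p_{k+1}\cdot T_{\psi(z_k-y'_k)}q_{k+1}\,d\mu.
\]
Then $\max_{1\le k\le n}\Lambda_k\ge\alpha^3-5(5/6)^n$.
\end{prop}
\begin{proof}
By continuity, we may assume that $f$ is bounded below by a positive constant. Let $x$ be a random point with law $(f/\alpha)\mu$, independent of all the $y_k$ and $y_k'$. Put $x_k=T_{\varphi(z_k)}x$ and $x'_k=T_{\psi(z_k)}x$.

\medskip
\underline{Step 1}: Two martingales.

The point $x_k$ has law $(p_k/\alpha)\mu$ and is independent of $y_1,\dots,y_{k-1}$. For $k\le n$ and $y\in\Gamma$, define the random variables
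\[
s_k(y)=\frac{p_{k+1}(T_{-\varphi(y)}x_k)}{p_k(x_k)},\qquad h_k=\sum_yb_k(y)\sqrt{s_k(y)}.
\]
Since $p_k=\sum_yb_k(y)T_{-\varphi(y)}p_{k+1}$, we have $\sum_yb_k(y)s_k(y)=1$, and so $0<h_k\le1$.

Let $\mG_k$ be the $\sigma$-algebra generated by $x_k,y_1,\dots,y_{k-1}$. The points $x_1,\dots,x_k$, and hence $h_1,\dots,h_k$, are $\mG_k$-measurable. The tuple $(x_{k+1},y_k,\dots,y_1)$ has law $(p_{k+1}/\alpha)\mu\times b_k\times\dots\times b_1$, and $x_{k+1}=T_{-\varphi(y_k)}x_k$. Changing variables, we see that the conditional probability of $y_k=y$ given $\mG_k$ is $b_k(y)s_k(y)$. For $k\le n+1$, set
\[
Y_k=\left(\frac{\alpha}{p_k(x_k)}\right)^{1/2}\prod_{j<k}h_j^{-1}.
\]
Then $Y_{k+1}=Y_k\,s_k(y_k)^{-1/2}h_k^{-1}$, so $\Ex[Y_{k+1}\mid\mG_k]=Y_k$. Consequently
\[
\Ex Y_k=\Ex Y_1=\int(p_1/\alpha)^{1/2}\,d\mu\le1.
\]
Define $s'_k$, $h'_k$ and $Y'_k$ in the same way from $\psi$, $q_k$ and $x'_k$. The same argument, with its own filtration, gives $\Ex Y'_k\le1$.

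\medskip
\underline{Step 2}: The potential.

Let
\[
U_k=\prod_{j<k}(h_jh_j')^{-2/5},\qquad V_k=\frac{p_k(x_k)\,q_k(x'_k)}{\alpha^2},\qquad w_k=\sum_yb_k(y)s_k(y)s'_k(y).
\]
By the definitions, $\Lambda_k=\alpha^3\,\Ex[w_kV_k]$ and $U_k=V_k^{1/5}Y_k^{2/5}(Y'_k)^{2/5}$. H\"older's inequality and Step 1 give
\begin{equation} \label{eq: holder}
\Ex\big[w_k^{1/5}U_k\big]\le\left(\Lambda_k/\alpha^3\right)^{1/5}\quad(k\le n),\qquad \Ex U_{n+1}\le(\Ex V_{n+1})^{1/5}\le\alpha^{-2/5}.
\end{equation}

We now bound $w_k$ from below. The functions $\sqrt{s_k}$ and $\sqrt{s'_k}$ are unit vectors in $L^2(b_k)$, so
\begin{align*}
\sqrt{w_k}\ge\big\langle\sqrt{s_k},\sqrt{s'_k}\big\rangle
&=1-\tfrac12\big\|\sqrt{s_k}-\sqrt{s'_k}\big\|^2
\ge1-\big\|\sqrt{s_k}-1\big\|^2-\big\|\sqrt{s'_k}-1\big\|^2\\
&=1-2(1-h_k)-2(1-h'_k)\ge1+2\log(h_kh'_k)\ge1-5\left((h_kh_k')^{-2/5}-1\right).
\end{align*}
The last two inequalities use $\log t\le t-1$. The final expression is at most $1$, and $w_k^{1/5}\ge\min\{1,\sqrt{w_k}\}$. Multiplying by $U_k$, we get $w_k^{1/5}U_k\ge6U_k-5U_{k+1}$. With $u_k=\Ex U_k$, inequality \eqref{eq: holder} now gives
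\begin{equation} \label{eq: recursion}
6u_k-5u_{k+1}\le\left(\Lambda_k/\alpha^3\right)^{1/5}\qquad(1\le k\le n).
\end{equation}

\medskip
\underline{Step 3}: Geometric growth.

We may suppose that $\max_k\Lambda_k=(1-\eta)\alpha^3$ with $0<\eta\le1$. The right side of \eqref{eq: recursion} is then at most $1-\eta/5$. Hence $v_k=u_k-1+\eta/5$ satisfies $v_{k+1}\ge\frac65v_k$ and $v_1=\eta/5$. It follows that $(6/5)^n\eta/5\le u_{n+1}\le\alpha^{-2/5}$, and so $\eta\alpha^3\le5(5/6)^n$.
\end{proof}

\section{Weighted averages} \label{sec: weighted}

As in \cite{fra, abb, ack}, we detect large intersections by averaging against a nonnegative almost periodic function.

\begin{thm} \label{thm: weighted}
Suppose that $\mI_{H_0}$ is generated by a partition of $X$ into at most $m$ sets. Let $f:X\to[0,1]$ have integral $\alpha$, let $0<\eps<1/2$, and let $S_0\subseteq\hat\Gamma$ be finite. Let $Q\ge\max\{4,m,|S_0|,1/\eps\}$ be an integer. Then there is a weight $\nu$ such that
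\begin{enumerate}[(1)]
\item $\|\nu\|\le\tow(C\log(1/\eps),Q)$;
\item $\hat\nu(\chi)\ge1-Q^{-7}$ for all $\chi\in S_0$;
\item $\liminf_N\Avg_{g\in\Phi_N}\nu(g)c_f(g)\ge\alpha^3-\eps$ for every F{\o}lner sequence $(\Phi_N)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $n$ be the least integer with $5(5/6)^n\le\eps/2$. Put $L_0=Q$ and $L_k=2^{L_{k-1}^{20}}$. Then $L_n\le\tow(4n,Q)\le\tow(C\log(1/\eps),Q)$.

For $1\le k\le n+1$, let
\[
S_k=S_0\cup\left\{\chi\in\hat\Gamma : \max\left\{\|\Pi^\varphi_\chi f\|_2,\|\Pi^\psi_\chi f\|_2\right\}>L_{k-1}^{-8}\right\}.
\]
These sets increase with $k$, and Bessel's inequality gives $|S_k|\le Q+2L_{k-1}^{16}\le L_{k-1}^{17}$. Let $\beta_k$ be the weight from Lemma \ref{lem: fejer} for $S=S_k$ and $M=L_{k-1}^9$. Then $\|\beta_k\|\le L_k$. The weight $\gamma_k=\beta_k*\dots*\beta_{n+1}$ satisfies
\begin{equation} \label{eq: gamma}
0\le1-\hat\gamma_k(\chi)\le2\sum_{j\ge k}L_{j-1}^{-9}\le L_{k-1}^{-8}\qquad(\chi\in S_k).
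\end{equation}
Put $\nu_k=\beta_k*\gamma_k$. For $k\le n$ we have $\|\nu_k\|\le L_k\le L_n$, so $\nu_k$ satisfies (1). It satisfies (2) by \eqref{eq: gamma}, since $\hat\nu_k\ge\hat\gamma_k^{\,2}$. We will show that one of $\nu_1,\dots,\nu_n$ satisfies (3).

Let $p_k=P^\varphi_{\gamma_k}f$ and $q_k=P^\psi_{\gamma_k}f$. These are $[0,1]$-valued finite sums of eigenfunctions of the respective subactions. Therefore
\[
c_k(g)=\int f\cdot T_{\varphi(g)}p_{k+1}\cdot T_{\psi(g)}q_{k+1}\,d\mu\qquad(1\le k\le n)
\]
is a trigonometric polynomial in $g$.

\medskip
\underline{Claim 1}: There is $k\le n$ with $\UClim_g\nu_k(g)c_k(g)\ge\alpha^3-\eps/2$.

Fix a F{\o}lner sequence $(\Psi_N)$. For large $N$, let $b_j^N$ be the probability measure proportional to $\beta_j\ind_{\Psi_N}$. Apply Proposition \ref{prop: martingale} to $b_1^N,\dots,b_{n+1}^N$, and mark the resulting objects with a superscript $N$. By \eqref{eq: P}, the contractions $\sum_gb_j^N(g)T_{-\varphi(g)}$ converge strongly to $P^\varphi_{\beta_j}$. Hence $p_k^N\to p_k$ in $L^2$, and likewise $q_k^N\to q_k$. All these functions are bounded by $1$, so
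\[
\Lambda_k^N-\Ex\,c_k\big(z_k^N-(y_k')^N\big)\to0.
\]
By independence, $\Ex\,\chi(z_k^N-(y'_k)^N)\to\hat\beta_k(\chi)\hat\gamma_k(\chi)=\hat\nu_k(\chi)$ for every character $\chi$. Since $c_k$ is a trigonometric polynomial, we conclude that $\Lambda_k^N\to\UClim_g\nu_k(g)c_k(g)$. The claim now follows from Proposition \ref{prop: martingale}.

\medskip
\underline{Claim 2}: For every $k\le n$ and every F{\o}lner sequence,
\[
\limsup_{N\to\infty}\Big|\Avg_{g\in\Phi_N}\nu_k(g)\big(c_f(g)-c_k(g)\big)\Big|\le\eps/2.
\]

We have $\Pi^\varphi_\chi(f-p_{k+1})=(1-\hat\gamma_{k+1}(\chi))\Pi^\varphi_\chi f$. This has norm at most $L_k^{-8}$: use \eqref{eq: gamma} if $\chi\in S_{k+1}$, and the definition of $S_{k+1}$ otherwise. Thus $[f-p_{k+1}]_\varphi\le L_k^{-8}$, and similarly $[f-q_{k+1}]_\psi\le L_k^{-8}$. Write
\[
c_f(g)-c_k(g)=\int f\cdot T_{\varphi(g)}(f-p_{k+1})\cdot T_{\psi(g)}f\,d\mu+\int f\cdot T_{\varphi(g)}p_{k+1}\cdot T_{\psi(g)}(f-q_{k+1})\,d\mu.
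\]
By Proposition \ref{prop: control}, each term contributes at most $L_km^{1/4}L_k^{-4}\le L_k^{-2}\le\eps/4$. This proves Claim 2, and the two claims together give (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quantitative}]
After relabeling, $[\Gamma:H_0]\le m$. By Lemma \ref{lem: atoms}, we may apply Theorem \ref{thm: weighted} with $f=\ind_A$, $S_0=\emptyset$, $\eps/2$ in place of $\eps$, and $Q=\max\{m,\lceil2/\eps\rceil\}$. The resulting weight satisfies
\begin{equation} \label{eq: markov}
\nu(g)\left(c_A(g)-\mu(A)^3+\eps\right)\le2\|\nu\|\,\ind_{R_\eps(A)}(g)\qquad(g\in\Gamma).
\end{equation}
Averaging over $\Phi_N$ shows that $R_\eps(A)$ has lower density at least $\eps/(4\|\nu\|)$. The factor $4/\eps$, and the dependence of $Q$ on $\eps$, are absorbed by increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: finitary}]
Part (1) is Theorem \ref{thm: quantitative} for $\Gamma=G$ acting on itself by translation, with $\Phi_N=G$.

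For (2), identify $\{1,\dots,N\}^d$ with $G=(\Z/N\Z)^d$, and let $\varphi,\psi$ be induced by $M_1,M_2$. Then $[G:(\psi-\varphi)(G)]\le|\det(M_2-M_1)|$. Represent each $y\in G$ by an integer vector in $(-N/2,N/2]^d$, with Euclidean norm $|y|$. Let $c_A(y)$ be the correlation in $G$, and let $c'(y)N^d$ be the count in $\Z^d$ that appears in the statement. At most $\kappa|y|N^{d-1}$ points $x\in\{1,\dots,N\}^d$ have $x+M_1y$ or $x+M_2y$ outside the cube, where $\kappa=\kappa(M_1,M_2)$. Hence $c'(y)\ge c_A(y)-\kappa|y|/N$.

Choose an integer $Q_0\ge\max\{d,\kappa\sqrt d,|\det(M_2-M_1)|\}$. Apply Theorem \ref{thm: weighted} with $\eps/4$ in place of $\eps$, with $Q=\max\{Q_0,\lceil4/\eps\rceil\}$, and with $S_0$ the set of characters $y\mapsto e(y_i/N)$, $1\le i\le d$. Since $t^2\le1-\cos2\pi t$ for $|t|\le1/2$, property (2) of the weight gives $\Avg_{y\in G}\nu(y)|y|^2/N^2\le dQ^{-7}$. By the Cauchy--Schwarz inequality,
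\[
\Avg_{y\in G}\nu(y)c'(y)\ge\alpha^3-\eps/4-\kappa\sqrt d\,Q^{-7/2}\ge\alpha^3-\eps/2.
\]
As in \eqref{eq: markov}, it follows that $c'(y)>\alpha^3-\eps$ for at least $\eps N^d/(4\|\nu\|)$ vectors $y$.
\end{proof}

\section{Systems with small intersections} \label{sec: examples}

\subsection{An obstruction from the images}

The first construction transplants to a general pair $\{\varphi,\psi\}$ the three-coordinate model behind the known counterexamples for corners \cite{chu, ds, mandache, fsssz}. The set $E$ below is the Ruzsa--Szemer\'edi triple system \cite{rs}.

\begin{prop} \label{prop: images}
Suppose that $[H:H_i]=\infty$ for $i=0,1,2$, and let $l<4$. There are weakly mixing $\Gamma$-systems and sets $A$ of arbitrarily small positive measure such that $c_A(g)\le\mu(A)^l$ outside a negligible set.
\end{prop}
\begin{proof}
Let $\{i,j,k\}=\{0,1,2\}$. Since $\delta_j\equiv\pm\delta_k$ modulo $H_i$, the subgroup $\Gamma_i=\delta_j^{-1}(H_i)$ does not depend on the choice of $j\ne i$. As $H=H_i+H_j$, the map $\delta_j$ induces an isomorphism $\Gamma/\Gamma_i\cong H/H_i$. Thus $\Gamma_0\cup\Gamma_1\cup\Gamma_2$ is negligible.

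Let $n$ be a large odd integer. Theorem \ref{thm: behrend}, applied in $\{1,\dots,(n-1)/2\}$, gives a set $B\subseteq\Z/n\Z$ of size $n^{1-o(1)}$ in which $b_1+b_2=2b_3$ forces $b_1=b_2=b_3$. Let
\[
E=\{(u,u+b,u+2b) : u\in\Z/n\Z,\ b\in B\}.
\]
Let $X_i$ be the shift on $(\Z/n\Z)^{\Gamma/H_i}$ with the uniform product measure. Each $X_i$ is weakly mixing by the proof of Lemma \ref{lem: coinduction}, and hence so is $X=X_0\times X_1\times X_2$. The set
\[
A=\{(x_0,x_1,x_2)\in X : (x_0(0),x_1(0),x_2(0))\in E\}
\]
has measure $|E|/n^3=n^{-1-o(1)}$.

Let $g\notin\Gamma_0\cup\Gamma_1\cup\Gamma_2$. In $\Gamma/H_i$, the elements $\pi_j(g)$ and $\pi_k(g)$ are equal to each other and different from $\pi_i(g)$. Therefore $c_A(g)$ is the probability that
\[
(u_0',u_1,u_2),\quad(u_0,u_1',u_2),\quad(u_0,u_1,u'_2)
\]
all lie in $E$, where the six variables are independent and uniform in $\Z/n\Z$. On this event, $u_1-u_0=b_1$, $u_2-u_1=b_2$ and $u_2-u_0=2b_3$ for some $b_1,b_2,b_3\in B$. These three elements must coincide, so $(u_0,u_1,u_2)\in E$. Two coordinates of a point of $E$ determine the third, so $u_i'=u_i$ for each $i$. Hence $c_A(g)=|E|/n^6=n^{-4-o(1)}$, which is at most $\mu(A)^l$ for large $n$.
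\end{proof}

\subsection{An obstruction from the kernels}

The second construction perturbs a constant function by three random characters whose product is trivial along the configuration. One of the characters may contribute a positive quadratic term. The next lemma shows that at most one does, and we will give that one a smaller amplitude.

For $\{i,j,k\}=\{0,1,2\}$, let $N_i=\delta_j(K_i)=\delta_k(K_i)$. Note that $N_i\subseteq H_j\cap H_k$. For all $i,j\in\{0,1,2\}$, put $\Gamma_{ij}=\delta_j^{-1}(N_i)$.

\begin{lem} \label{lem: subgroups}
If $i\ne j$, then $\Gamma_{ij}=K_i+K_j$. If \textup{(K)} fails, then at most one of $\Gamma_{00},\Gamma_{11},\Gamma_{22}$ has finite index in $\Gamma$.
\end{lem}
\begin{proof}
The first statement is the identity $\delta_j^{-1}(\delta_j(K_i))=K_i+K_j$. For the second, observe that $[\Gamma:\Gamma_{ij}]=[H_j:H_j\cap N_i]$. Suppose that $\Gamma_{ii}$ and $\Gamma_{jj}$ both have finite index, where $i\ne j$. Then $N_j$, and therefore $H_i$, contains a finite index subgroup of $H_j$. Also $N_i$ contains a finite index subgroup of $H_i$. Hence $N_i$ contains a finite index subgroup of $H_j$. This says that $\Gamma_{ij}=K_i+K_j$ has finite index, so (K) holds.
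\end{proof}

\begin{prop} \label{prop: kernels}
If \textup{(K)} fails, then there are a $\Gamma$-system, not necessarily ergodic, and a set $A$ of measure $1/2$ such that $c_A(g)\le\frac18\left(1-\frac1{1250}\right)$ outside a negligible set.
\end{prop}
\begin{proof}
By Lemma \ref{lem: subgroups}, we may relabel so that $W=\bigcup_{(i,j)\ne(0,0)}\Gamma_{ij}$ is negligible. Consider the group of configurations
\[
\Delta=\{(t+\pi_0(g),t+\pi_1(g),t+\pi_2(g)) : t,g\in\Gamma\}\le\Gamma^3,
\]
and let $V\le\Hom(\Gamma,\T)^3$ be its annihilator. Thus each $\xi=(\xi_0,\xi_1,\xi_2)\in V$ satisfies $\sum_i\xi_i=0$ and $\sum_i\xi_i\circ\pi_i=0$.

By duality, $\xi_i(t)=0$ for all $\xi\in V$ if and only if $\Delta$ contains the triple with $t$ in position $i$ and zeros elsewhere. This happens exactly when $t=\pi_i(g)-\pi_j(g)$ for some $g$ with $\pi_j(g)=\pi_k(g)$, where $\{i,j,k\}=\{0,1,2\}$. In other words, it happens exactly when $t\in N_i$. With respect to Haar measure on the compact group $V$, we therefore have
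\begin{equation} \label{eq: duality}
\int_Ve\big(\xi_i(\delta_j(g))\big)\,d\xi=\ind_{\Gamma_{ij}}(g)\qquad(0\le i,j\le2).
\end{equation}

Let $\Theta=\{\theta\in\T^3 : \theta_0+\theta_1+\theta_2=0\}$. The group $\Gamma$ acts on $V\times\Theta$, preserving Haar measure, by
\[
S_t(\xi,\theta)=\big(\xi,\ \theta+(\xi_0(t),\xi_1(t),\xi_2(t))\big).
\]
Define
\[
u(\xi,\theta)=1-\sum_{i=0}^2a_i\big(e(\theta_i)+e(-\theta_i)\big),\qquad a_0=\frac1{50},\quad a_1=a_2=\frac15.
\]
Then $0\le u\le2$ and $\int u=1$. Expand $c_u(g)=\int\prod_jS_{\pi_j(g)}u$, and sort the terms by the number of nonconstant factors. The six characters $e(\pm\theta_i)$ of $\Theta$ are distinct and nontrivial.
\begin{itemize}
\item Terms with one nonconstant factor integrate to zero.
\item A term with two nonconstant factors survives integration in $\theta$ only if it pairs $e(\theta_i)$ with $e(-\theta_i)$ for some $i$. By \eqref{eq: duality}, these terms add up to $2\sum_{i,j}a_i^2\ind_{\Gamma_{ij}}(g)$.
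\item A term with three nonconstant factors is a negative multiple of a character of $V\times\Theta$, so its integral is at most zero. Two of these terms are $-a_0a_1a_2\,e\big(\pm\sum_i(\theta_i+\xi_i(\pi_i(g)))\big)$, and both are identically equal to $-a_0a_1a_2$.
\end{itemize}
For $g\notin W$, it follows that
\[
c_u(g)\le1+2a_0^2-2a_0a_1a_2=1-\frac1{1250}.
\]

To replace $u$ by a set, take the product of this system with the shift on $[0,1]^\Gamma$, and let
\[
A=\{(\xi,\theta,\omega) : \omega(0)\le u(\xi,\theta)/2\}.
\]
This set has measure $1/2$. Since $W\supseteq K_0\cup K_1\cup K_2$, the elements $\pi_0(g),\pi_1(g),\pi_2(g)$ are distinct for $g\notin W$. Integrating first in $\omega$ then gives $c_A(g)=c_u(g)/8$.
\end{proof}

\section{Khintchine-type recurrence} \label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: nonergodic}]
If (K) fails, then Proposition \ref{prop: kernels} gives a set $A$ for which $R_\eps(A)$ is negligible when $\eps$ is small.

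Conversely, assume (K). After relabeling, $K_1+K_2=\ker\psi+\ker\varphi$ has finite index. Let $f=\ind_A$. For $g_1\in K_1$ and $g_2\in K_2$,
\[
c_A(g_1+g_2)=\int f\cdot T_{\varphi(g_1)}f\cdot T_{\psi(g_2)}f\,d\mu.
\]
By the mean ergodic theorem, there are finite sets $F_1\subseteq K_1$ and $F_2\subseteq K_2$ with
\[
\Big\|\Avg_{g\in F_1}T_{\varphi(g)}f-\mathbb E[f\mid\mI_{\varphi(K_1)}]\Big\|_2<\frac\eps2,\qquad
\Big\|\Avg_{g\in F_2}T_{\psi(g)}f-\mathbb E[f\mid\mI_{\psi(K_2)}]\Big\|_2<\frac\eps2.
\]
The same bounds hold for $t_1+F_1$ and $t_2+F_2$ whenever $t_i\in K_i$. By Lemma \ref{lem: chu}, the average of $c_A(g_1+g_2)$ over $(t_1+F_1)\times(t_2+F_2)$ exceeds $\mu(A)^3-\eps$. So every translate of $F_1+F_2$ inside $K_1+K_2$ meets $R_\eps(A)$. Since $K_1+K_2$ has finite index, $R_\eps(A)$ is syndetic in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Condition (I) is sufficient by Theorem \ref{thm: quantitative}, and (K) is sufficient by Theorem \ref{thm: nonergodic}. Suppose that both fail. It is enough to prove the last assertion of the theorem, since it makes $R_\eps(A)$ negligible for small $\eps$.

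If $[\Gamma:H]<\infty$, then the failure of (I) gives $[H:H_i]=\infty$ for each $i$, and Proposition \ref{prop: images} applies with $l=3.001$.

If $[\Gamma:H]=\infty$, take the system and the set from Proposition \ref{prop: kernels}, and restrict the action to $H$. Apply Lemma \ref{lem: coinduction} with $\Gamma'=H$, and let $A$ be the preimage of that set under $\rho$. Since $\varphi$ and $\psi$ take values in $H$, this changes neither the measure of the set nor its correlation sequence. The new system is weakly mixing, $\mu(A)=1/2$, and outside a negligible set we have $c_A(g)\le\frac18(1-\frac1{1250})\le2^{-3.001}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: four}]
Part (2) follows from Proposition \ref{prop: images}. For (1), Lemma \ref{lem: atoms} provides an atom $X'$ of $\mI_H$ with $\mu(X')\ge1/m$ and $\mu(A\cap X')/\mu(X')\ge\mu(A)$. The actions $T_1^g=T_{-\varphi(g)}$ and $T_2^g=T_{-(\psi-\varphi)(g)}$ together generate the action of $H$, which is ergodic on $X'$. Theorem \ref{thm: czk}, applied to $A\cap X'$ with the normalized measure on $X'$, gives the result.
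\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: rationals}]
We write $\Gamma\cong\bigoplus_{n\in\N}\Z$ additively. All three kernels are trivial, so (K) fails. The subgroup $k\Gamma$ has finite index only if $|k|=1$, and $H=\gcd(a,b)\Gamma$. Parts (1) and (2) now follow from Theorems \ref{thm: main} and \ref{thm: four}.

For (3), the subgroup $H$ has infinite index. By Lemma \ref{lem: coinduction}, used as in the proof of Theorem \ref{thm: main}, it suffices to find an example that need not be ergodic. We adapt the construction in \cite[Theorem 2.1]{bhk}. Let $\Gamma$ act on $\Hom(\Gamma,\T)\times\T$ by $S_g(\xi,\theta)=(\xi,\theta+\xi(g))$. Let $B\subseteq\{1,\dots,n\}$ be as in Theorem \ref{thm: behrend}, put $D=|a|+|b|+|b-a|$, and set
\[
J=\bigcup_{u\in B}\left[\frac u{2Dn},\frac u{2Dn}+\frac1{2D^2n}\right),\qquad A=\Hom(\Gamma,\T)\times J.
\]
Then $\mu(A)=n^{-o(1)}$ and $0<\mu(A)<1$. For $g\ne0$, the value $\xi(g)$ is uniformly distributed in $\T$, so
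\[
c_A(g)=\int_{\T^2}\ind_J(\theta)\ind_J(\theta+at)\ind_J(\theta+bt)\,d\theta\,dt.
\]
Suppose that the integrand is nonzero. Let $\theta_0,\theta_1,\theta_2\in J$ be the real representatives of the three points, lying in the intervals indexed by $u_0,u_1,u_2\in B$. The number $(b-a)\theta_0-b\theta_1+a\theta_2$ is an integer of absolute value less than $1$, so it vanishes. Multiplying by $2Dn$ gives $|(b-a)u_0-bu_1+au_2|<1$, and hence $u_0=u_1=u_2$. Thus $at$ is within $1/(2D^2n)$ of an integer. It follows that $c_A(g)\le1/n$, which is at most $\mu(A)^l$ when $n$ is large.
\end{proof}

\end{document}
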